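\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newcommand\Q{\mathcal Q}
\newcommand\PP{\mathcal P}
\newcommand\B{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\DD{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\OO{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Paragraphe}{}

\begin{document}

\title[Components of strata of quadratic differentials]
{A short proof of the classification of the components of the strata
of quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32G15. Secondary: 30F30, 14H10}
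\keywords{Quadratic differentials, moduli space, ribbon graphs,
curves of compact type}

\begin{abstract}
Lanneau classified the connected components of the strata of quadratic
differentials with at most simple poles, and Chen and M\"oller
corrected the list in genus four. We give a short proof of the
classification in every genus, including the sporadic and the empty
strata.

The proof rests on an observation about ribbon graphs with two faces:
every component is obtained from one of five connected strata by
bubbling handles and breaking up singularities. Two relations between
these surgeries on the five strata, together with their local
properties, then determine the components.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Q_g$ be the moduli space of pairs $(X,q)$, where $X$ is a compact
connected Riemann surface of genus $g$ and $q$ is a quadratic
differential with at most simple poles which is not the square of an
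Abelian differential. Fixing the orders $k_1,\dots,k_n$ of the zeroes
and poles of $q$ defines a stratum $\Q(k_1,\dots,k_n)$. Here
$k_i\geq-1$, $k_i\neq0$ and $\sum k_i=4g-4$.

By the work of Masur~\cite{Ma} and Veech~\cite{Ve}, the connected
components of the strata give the ergodic components of the
Teichm\"uller flow. Kontsevich and Zorich~\cite{KZ} found the
components for Abelian differentials, and Lanneau~\cite{La} found them
for $\Q_g$. We give a new proof of Lanneau's classification. The
hyperelliptic components and the families $\mathcal F_i$ are recalled
in Section~\ref{sec:hyp}.

\begin{Theorem}[Lanneau]
\label{main1}
For $g\geq5$, every stratum of $\Q_g$ has exactly one
non-hyperelliptic component. Thus the strata of the families
$\mathcal F_2,\mathcal F_3,\mathcal F_4$ have exactly two components,
and all other strata are non-empty and connected.
\end{Theorem}

\begin{Theorem}[Lanneau, Chen--M\"oller]
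\label{main2}
For $g\leq4$ the components are as follows.
\begin{itemize}
\item For $g=0,1$, the strata $\Q(\emptyset)$ and $\Q(1,-1)$ are
empty. All others are non-empty and connected.

\item For $g=2$, the strata $\Q(4)$ and $\Q(3,1)$ are empty. Each of
$\Q(6,-1,-1)$ and $\Q(3,3,-1,-1)$ has one hyperelliptic and one
non-hyperelliptic component. All others are non-empty and connected.

\item For $g=3,4$, each of the eight \emph{sporadic} strata
\begin{gather*}
\Q(9,-1),\quad \Q(6,3,-1),\quad \Q(3,3,3,-1),\\
\Q(12),\quad \Q(9,3),\quad \Q(6,6),\quad \Q(6,3,3),\quad \Q(3,3,3,3)
\end{gather*}
has exactly two non-hyperelliptic components, and every other stratum
has exactly one. The strata of $\mathcal F_2,\mathcal F_3,\mathcal F_4$
have one hyperelliptic component in addition.
\end{itemize}
\end{Theorem}

Theorem~1.2 of~\cite{La} omits the last four sporadic strata, and is
incorrect for them, as Chen and M\"oller~\cite{CM} discovered. The
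statement above is the corrected one. The four empty strata were found
by Masur and Smillie~\cite{MS}.

\subsection{Precise formulation of the statements}

\subsubsection{Background}

It is convenient to number the singularities and to forget the scale
of $q$. Let $\mu=(k_1,\dots,k_n)$ be any list of integers with sum
$4g-4$, where $2g-2+n>0$. We denote by $\PP(\mu)\subset\M_{g,n}$ the
set of pointed curves $(X,p_1,\dots,p_n)$ such that $\sum k_ip_i$ is
the divisor of a meromorphic quadratic differential which is not the
square of a \emph{holomorphic} $1$-form. We call $p_i$ a singularity of
order $k_i$, even if $k_i=0$. The components of a stratum $\Q(\mu)$ are
those of $\PP(\mu)$, up to renumbering singularities of equal order.
The space $\PP(\mu)$ is smooth of dimension $2g-3+n$ (see
Lemma~\ref{lm:smooth}).

\subsubsection{Hyperelliptic components}
\label{sec:hyp}

Let $g\geq2$, and let $a,b\geq-1$ be odd integers with $a+b=2g-2$. The
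three families of~\cite{La:hyp} are
$$
\mathcal F_2=\{\Q(2a,2b)\mid a,b\geq1\},\quad
\mathcal F_3=\{\Q(a,a,2b)\mid b\geq1\},\quad
\mathcal F_4=\{\Q(a,a,b,b)\}.
$$
Let $F\neq F'$ be fibres of a double cover $X\to\mathbb P^1$ of genus
$g$. Then $aF+bF'\sim2K_X$. According as two, one or none of these
fibres are ramified, we get a point of $\PP(2a,2b)$, $\PP(a,a,2b)$ or
$\PP(a,a,b,b)$. It is not a square, since for $F=2w$ and $F'=2w'$ we
have $aw+bw'\sim(g-2)F+w+w'\not\sim K_X$. These points form a closed
irreducible family of dimension $(2g-1)+(n-2)$, hence a connected
component. It is called the \emph{hyperelliptic component}.

\subsubsection{Earlier proofs}

Lanneau~\cite{La} looks in each component for a saddle connection that
can be collapsed or, if there is only one zero, for a cylinder that can
be removed. This requires a theory of irreducible generalized
permutations, a separate analysis for each number of singularities, and
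computations of Rauzy classes in low genus. The five sporadic strata of
genus four are treated in~\cite{CM} by the geometry of canonical
curves.

A second proof is contained in the recent work of Apisa and
Aygun~\cite{AA}, who solve the much more general problem for
$k$-differentials. They use the multi-scale compactification, an
existence theorem for simple cylinders, the monodromy of prong
matchings, and a theorem on merging singularities in an arbitrary
component.

The proof below uses none of these tools. In particular, it never has
to produce a prescribed degeneration in an unknown component.

\subsection{Outline of the proof}

\begin{Paragraphe}
Breaking up a singularity and bubbling a handle are defined by
attaching a curve of genus zero or one and smoothing the node
(Section~\ref{sec:tools}). On the critical graph of a surface with one
cylinder, they are undone by contracting a tree or a pair of loops
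(Section~\ref{sec:diagrams}).
\end{Paragraphe}

\begin{Paragraphe}
Every such graph contracts to one with at most five edges. Hence every
component is obtained by the two surgeries from one of the five
\emph{seeds}
\begin{equation}
\label{eq:seeds}
\PP(8),\quad \PP(5,-1),\quad \PP(2,2),\quad \PP(2,-1,-1),\quad
\PP(-1,-1,-1,-1).
\end{equation}
On a seed, a handle with parameter $s$ depends only on $\gcd(s,3)$. If
$3\nmid s$, and the seed is not $\PP(8)$, the result can also be
obtained from an earlier seed of the list (Section~\ref{sec:seeds}).
\end{Paragraphe}

\begin{Paragraphe}
These relations give the components of the minimal stratum
(Section~\ref{sec:minimal}). An arbitrary component is identified by
considering the first seed from which it can be obtained
(Section~\ref{sec:adjacency}). The theorems follow in
Section~\ref{sec:proof}. Two appendices, independent of these steps,
show that the seeds are connected and that $\PP(3,3,3,3)$ has at least
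two non-hyperelliptic components.
\end{Paragraphe}

\subsection{Remarks and credits}

The two surgeries, the use of one-cylinder surfaces, the exchange of
two handles (Lemma~\ref{lm:swap}) and the role of the minimal stratum
come from~\cite{KZ} and~\cite{La}. Contraction of edges in one-cylinder
ribbon graphs is used by Zorich~\cite{Zo}. Chen and Gendron~\cite{CG}
describe the surgeries by nodal curves. The derivative in
Lemma~\ref{lm:smooth} is known; see~\cite{Sc} and~\cite{BCGGM}. The
rotation number in genus one is due to Boissy~\cite{Bo}. The appendices
follow the method of~\cite{CM}, and the construction in
Appendix~\ref{app:sporadic} is theirs. We prove what we need of all
these results.

What appears to be new is the reduction to five seeds
(Theorem~\ref{theo:seeds}), the uniform relations of
Proposition~\ref{prop:seeds}, and the deduction of the classification
from them. Particular cases of these relations, notably the one for
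$\Q(12)$, were checked in~\cite{La} on explicit permutations.

We take for granted the basic theory of algebraic curves and of stable
curves~\cite{ACG}, period coordinates, and the following classical
fact~\cite{MT}: on a half-translation surface with a singularity, in a
direction without saddle connections, every half-leaf either ends at a
singularity or is dense.

\section{Preliminaries and preparatory material}
\label{sec:tools}

\subsection{Genus zero and genus one}

In genus zero, $\PP(\mu)=\M_{0,n}$ is connected.

In genus one, let $\mu\neq(0,\dots,0)$ and $d=\gcd(\mu)$. For
$(E,p_1,\dots,p_n)\in\PP(\mu)$, the class
$\tau=\sum(k_i/d)p_i\in\Pic^0(E)$ satisfies $d\tau=0$. Write its order
as $d/\rho$, and call $\rho$ the \emph{rotation number}. For $e\mid d$,
the divisor $\sum(k_i/e)p_i$ is principal if and only if $e\mid\rho$.
Thus, if $q=f\,dz^2$, then $\rho$ is the largest $e$ for which $f$ is
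the $e$-th power of a meromorphic function.

The set $\E_\rho(\mu)\subset\PP(\mu)$ of points with rotation number
$\rho$ is empty or a connected component. Indeed, the pairs $(E,\tau)$
with $\tau$ of given order form a connected space, since
$\mathrm{SL}_2(\mathbb Z)$ is transitive on the points of given order
of $\mathbb R^2/\mathbb Z^2$. The fibres of
$(p_i)\mapsto\sum(k_i/d)p_i$ are connected, since the $k_i/d$ are
coprime. Finally, removing the analytic subsets $p_i=p_j$ does not
disconnect. Note that $\E_\rho(N,-N)$ is non-empty for every proper
divisor $\rho$ of $N$.

\subsection{Nodal curves}

Let $X$ be a stable curve of genus $g$ whose marked points have orders
$\mu$. Assume that $X$ is of compact type: each node separates it into
two halves. If a half has genus $h$ and its marked points have total
order $m$, we give the order $4h-4-m$ to its branch at the node. The
two orders at a node add up to $-4$. We call $X$ \emph{regular} if each
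irreducible component, with its marked points and branches of nodes,
lies in the space $\PP$ given by their orders.

\begin{Lemma}
\label{lm:smooth}
The space $\PP(\mu)$ is smooth of dimension $2g-3+n$. A regular curve
lies in the closure of exactly one component of $\PP(\mu)$, and this
component is a locally constant function of the regular curve.
\end{Lemma}

\begin{proof}
Let $\mathcal X\to U$ be the universal deformation of a regular curve
$X$, possibly smooth. Let $t_j$ be the coordinate on $U$ which smooths
the $j$-th node. Choose one half of $X$ at this node, let $o_j$ be the
order of its branch, and let $\mathcal Y_j\subset\mathcal X$ be the
divisor that it sweeps out over $\{t_j=0\}$. The line bundle
$$
\omega_{\mathcal X/U}^{\otimes2}
\Bigl(-\sum k_ip_i+\sum(o_j+2)\mathcal Y_j\Bigr)
$$
restricts on an irreducible component $X_v$ of $X$ to
$2K_{X_v}-D_v$, where $D_v$ is the divisor given by the orders. This is
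trivialized by a quadratic differential $q_v$. So the bundle defines a
section of the relative Jacobian which vanishes at $X$. Locally it is a
map $\sigma:U\to H^1(X,\OO)=\bigoplus_vH^1(X_v,\OO)\simeq\mathbb C^g$.

We claim that $d\sigma$ is onto, even along $\bigcap\{t_j=0\}$. Take a
small disc in $X_v$, away from marked points and nodes, with a
coordinate $z$ such that $q_v=dz^2$. Reglue it by $w=z+t/z$. The bundle
is now trivialized by $q_v$ outside the disc and by $dw^2$ inside, with
transition function $(1-t/z^2)^2$. So the image of $d\sigma$ contains
the class of the cocycle $-2/z^2$. Its Serre pairing with a holomorphic
form $a(z)\,dz$ is $-2a'(0)$. A form on $X_v$ which kills these classes
for all discs is constant in flat coordinates, so its square is a
constant multiple of $q_v$. By regularity the form is zero. This proves
the claim.

Hence $Z=\sigma^{-1}(0)$ is smooth near $X$, of dimension $2g-3+n$, and
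the $t_j$ are part of a system of coordinates on it. The smooth curves
in a small polydisc of $Z$ therefore form a dense connected subset.
They belong to $\PP(\mu)$, because squares of holomorphic forms occur
only in families of dimension $2g-2+n$. All the assertions follow.
\end{proof}

\subsection{Surgeries}

Let $\CC$ be a component of some $\PP(\mu)$, let $P$ be one of its
singularities, of order $k$, and let $\DD$ be a component of some
$\PP(\nu,-k-4)$. Join a curve of $\CC$ to a curve of $\DD$ by
identifying $P$ with the last marked point. This gives a connected
family of regular curves, so by Lemma~\ref{lm:smooth} it determines a
component $\CC*_P\DD$.

This operation is associative, and operations at different
singularities commute. Indeed, a regular curve with two nodes lies in
the closure of a single component, whichever node is smoothed first. We
use these two facts freely.

\begin{Definition}
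Let $P$ have order $k\geq-1$, and put $N=k+4$.
\begin{itemize}
\item \emph{Breaking up a singularity.} For a list $\nu$ of integers
$\geq-1$ with sum $k$, put $\CC[P\to\nu]=\CC*_P\PP(\nu,-N)$. If
$\nu=(k)$, put $\CC[P\to\nu]=\CC$.

\item \emph{Bubbling a handle.} For $0<s<N$, put
$\CC\oplus_Ps=\CC*_P\E_{\gcd(s,N)}(N,-N)$. The new singularity has
order $N$ and is again called $P$.
\end{itemize}
We write $\CC[\nu]$ and $\CC\oplus s$ when $P$ is clear.
\end{Definition}

\begin{Proposition}
\label{prop:local}
Let $P$, $k$ and $N$ be as above, and let $\nu=(\nu_1,\dots,\nu_m)$ be
a list of integers $\geq-1$ with sum $N$.
\begin{enumerate}
\item[(a)] Breaking up $P$ in several steps gives the same component as
breaking it up at once.

\item[(b)] For $0<s<N$, we have
$(\CC\oplus s)[\nu]=(\CC\oplus\gcd(s,\nu))[\nu]$.

\item[(c)] For $0<s<\nu_1$, we have
$\CC[\nu_1-4,\nu_2,\dots,\nu_m]\oplus s=(\CC\oplus\gcd(s,\nu))[\nu]$,
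where the handle on the left is bubbled at the first new singularity.

\item[(d)] If $\lambda$ has sum zero, then $\CC[P\to(k,\lambda)]$ does
not depend on the choice of $P$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) holds because the spaces of genus zero are connected.

For (b) and (c) we may assume $m\geq2$. Consider a regular curve of
genus one with orders $a=(a_1,a_2,\dots)$, made of a torus
$(E,p_1,x)\in\E_\rho(a_1,-a_1)$ and of a rational curve attached at $x$
which carries the other marked points. It is a limit of tori in
$\PP(a)$ on which $p_2,p_3,\dots$ tend to $x$. For $e\mid\gcd(a)$, the
$e$-torsion class $\sum(a_i/e)p_i$ tends to $(a_1/e)(p_1-x)$. So it is
eventually zero if and only if $e\mid\rho$. The curve thus lies in the
closure of $\E_{\gcd(\rho,a)}(a)$.

By associativity, both sides of (b) and of (c) are therefore equal to
$\CC*_P\E_{\gcd(s,\nu)}(\nu,-N)$. The right side of (c) is defined,
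that is, $\gcd(s,\nu)<N$. For otherwise all the $\nu_i$ would be
multiples of $N\geq3$, hence non-negative, and $s$ would be a multiple
of $N$ with $0<s<\nu_1\leq N$.

For (d), let $\CC^+$ be the component formed by the curves of $\CC$
with an arbitrary extra marked point of order $0$. Letting this point
tend to $P$ shows that $\CC[P\to(k,0)]=\CC^+$. By (a),
$\CC[P\to(k,\lambda)]$ is obtained from $\CC^+$ by breaking up the
extra point.
\end{proof}

We say that $\CC'$ \emph{descends} from $\CC$ if it is obtained from
$\CC$ by finitely many surgeries of the two kinds, in any order. By (c)
and (a), it then has a \emph{presentation} over $\CC$: first bubble
some handles, then break up each singularity once (possibly trivially).

\subsection{Jenkins--Strebel surfaces}

From now on the components $\CC$ have all their orders $\geq-1$.

\begin{Lemma}
\label{lm:cyl}
Every component contains a surface on which the complement of the
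horizontal saddle connections is a single cylinder.
\end{Lemma}

\begin{proof}
A surface with rational periods has a closed regular horizontal
geodesic $\gamma$. A generic horizontal shear preserves $\gamma$ and
leaves no vertical saddle connection. Every vertical half-leaf then
meets $\gamma$ or ends at a singularity. Cut the surface along
$\gamma$, and along each vertical separatrix up to its first
intersection with $\gamma$. The pieces are rectangles with horizontal
sides on $\gamma$. Each vertical side consists of two separatrix
segments meeting at a singularity.

For $u\in[0,1]$, replace the length $\ell$ of each separatrix segment
by $(1-u)\ell+u$, and the height $h$ of each rectangle by $(1-u)h+2u$.
Keep the widths and the gluings. This is a path in the component. At
$u=1$ the singularities are the midpoints of the vertical sides. The
horizontal midlines of the rectangles are then saddle connections, and
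their complement is a cylinder with core $\gamma$.
\end{proof}

\section{Diagrams}
\label{sec:diagrams}

\subsection{Combinatorics of a surface with one cylinder}

A ribbon graph is a finite graph, possibly disconnected, with a cyclic
order on the half-edges at each vertex. It thickens to an oriented
surface, whose boundary circles are its \emph{faces}. An edge is
\emph{inner} to a face if both of its sides lie on that face. A vertex
of valence $k+2$ has \emph{order} $k$.

\begin{Definition}
A \emph{diagram} is a ribbon graph with numbered vertices and exactly
two faces, each of which has an inner edge.
\end{Definition}

A diagram $G$ is determined by the two cyclic words of edges read along
its faces, apart from the numbering. These words correspond to the two
lines of a generalized permutation in~\cite{La}. The positive lengths
on the edges for which the faces have equal perimeters form a non-empty
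convex set. Gluing a flat cylinder to the two faces gives a
half-translation surface whose singularities are the vertices, with the
stated orders. It is not a square, since an inner edge is glued by a
half-turn. Thus $G$ determines a component $\CC(G)$.

Every component has this form. Indeed, take the graph of horizontal
saddle connections in Lemma~\ref{lm:cyl}. One of its faces has an inner
edge because $q$ is not a square. So has the other, because the
perimeters are equal.

\subsection{Contraction}

Let $H$ be a set of edges of $G$ \emph{which omits an inner edge of
each face}. View $H$ as a ribbon subgraph containing all the vertices.
The half-edges not in $H$, which we call legs, are attached along the
boundary circles of $H$. Define $G/H$ by replacing the thickening of
$H$ with one disc, that is, one vertex, for each of these circles. The
faces are unchanged, except that the letters of $H$ are erased from
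their words. So $G/H$ is a diagram, and contracting $H$ in several
steps gives the same result as contracting it at once.

Two loops at a vertex are \emph{interlaced} if their ends alternate.
The \emph{index} $\ind\alpha$ of a loop $\alpha$ is the number of
half-edges strictly between its ends, on one side. The choice of side
will not matter, since the two values add up to the order of the
vertex. A tree has a single boundary circle, and so has a pair of
interlaced loops.

\begin{Lemma}
\label{lm:contract}
Suppose that $H$ is a tree or a pair of interlaced loops, and let $P$
be the vertex of $G/H$ to which it is contracted.
\begin{enumerate}
\item[(a)] If $H$ is a tree whose vertices have orders $\nu$, then
$\CC(G)=\CC(G/H)[P\to\nu]$.

\item[(b)] If $H=\{\alpha,\beta\}$ is based at a vertex of order $N$,
then $\CC(G)=\CC(G/H)\oplus_P\gcd(N,\ind\alpha,\ind\beta)$.
\end{enumerate}
\end{Lemma}

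\begin{proof}
Let $k$ be the order of $P$. Give the edges of $H$ length $1$ and
prolong its $k+2$ legs to half-lines. The boundary now consists of
$k+2$ lines. Glue a half-plane to each. The result is a meromorphic
quadratic differential $\eta$ on a compact surface $Y$, of genus zero
in (a) and one in (b). Its singularities are the vertices on $H$ and a
point $\infty$ of order $-k-4$.

Let $X$ be a surface with diagram $G/H$. For small $t>0$, build $X_t$
with diagram $G$ by giving the edges of $H$ length $t$ and keeping the
other parameters of $X$. To restore the equality of perimeters, change
the length of one inner edge outside $H$ by $O(t)$. As $t\to0$, compact
subsets of $X\setminus P$ embed in $X_t$ with distortion tending to
$1$. The $\sqrt t$-neighbourhood of the edges of $H$ in $X_t$, scaled
by $1/t$, is isometric to their $1/\sqrt t$-neighbourhood in $Y$. These
two parts of $X_t$ are separated by an annulus. Hence $X_t$ converges
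in $\overline{\M}_{g,n}$ to the regular curve obtained by identifying
$P\in X$ with $\infty\in Y$. This proves (a).

For (b) it remains to compute the rotation number of $Y$. Write
$\eta=f\,dz^2$, with $dz$ holomorphic on the torus $Y$. On one side,
the ends of $\alpha$ make an angle $(\ind\alpha+1)\pi$. Push $\alpha$
off the vertex to that side. The tangent of the resulting curve turns
by $\pm\pi\ind\alpha$ with respect to $\eta$. It turns by $0$ with
respect to $dz$, as for any essential simple closed curve on a torus.
So $f$ has winding number $\pm\ind\alpha$ along this curve. The same
holds for $\beta$, and $f$ has winding number $N$ around the vertex.
These three curves generate the homology of $Y$ minus its two
singularities. Thus $f$ is an $e$-th power if and only if $e$ divides
$N$, $\ind\alpha$ and $\ind\beta$.
\end{proof}

\subsection{Insertion of a handle}

Let $P$ be a vertex of $G$ of order $k$, and let $0<s<k+4$. Write the
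cyclic order at $P$ as $WW'$, where $W$ consists of $s-1$ half-edges.
Let $G^W$ be obtained by adding two loops $\alpha,\beta$ at $P$ so that
the cyclic order becomes
$$
\alpha\,\beta\,W\,\alpha\,\beta\,W'.
$$
The boundary circle of $\{\alpha,\beta\}$ meets the legs in the order
$WW'$. So $G^W$ is a diagram, the inner edges of $G$ remain inner, and
$G^W/\{\alpha,\beta\}=G$. Both loops have index $s$. By
Lemma~\ref{lm:contract},
\begin{equation}
\label{eq:insert}
\CC(G^W)=\CC(G)\oplus_Ps.
\end{equation}

\begin{Lemma}
\label{lm:swap}
If $P$ has order $k$ and $s+t\leq k+4$, with $s,t\geq1$, then
$\CC\oplus_Ps\oplus_Pt=\CC\oplus_Pt\oplus_Ps$.
\end{Lemma}

\begin{proof}
In a diagram of $\CC$, write the cyclic order at $P$ as $WVU$, with $W$
of length $s-1$ and $V$ of length $t-1$. The diagram with cyclic order
$\alpha\beta W\alpha\beta\,\gamma\delta V\gamma\delta\,U$ is obtained
by making the two insertions in either order.
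\end{proof}

\section{Representative elements}
\label{sec:seeds}

\subsection{Reduction to the seeds}

To \emph{fuse} two entries $k,k'$ of a list of orders is to replace
them by $k+k'+4$. Fusing $j$ simple poles gives the order $3j-4$. So
the lists obtained from $(-1,-1,-1,-1)$ by repeated fusion correspond
to the five partitions of $4$. They are those of the
seeds~\eqref{eq:seeds}. Each seed is connected (Lemma~\ref{lm:conn}).

\begin{Theorem}
\label{theo:seeds}
Every component descends from a seed.
\end{Theorem}

\begin{proof}
Let $G$ be a diagram of the component. Choose inner edges $a$ and $b$,
one for each face, and let $H$ consist of all the other edges. The
faces of $G/H$ read $aa$ and $bb$. So $G/H$ consists of two disjoint
segments, and its orders are $(-1,-1,-1,-1)$.

Suppose that a connected component of $H$ has more than one boundary
circle. Then one of its edges has its sides on different circles. For
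otherwise all the corners at a vertex would lie on one circle, and
adjacent vertices would give the same circle. Remove such an edge from
$H$. The two circles become one, which carries the legs of both and the
two ends of the edge. Thus two of the orders of $G/H$ are fused.

Repeat this until each connected component of $H$ has a single boundary
circle. Then $\CC(G/H)$ is a seed. Now contract $H$ in steps. First
contract a spanning tree in each of its components. Each component
becomes a bouquet of loops, still with one boundary circle. Any loop in
it is interlaced with another, since otherwise its two sides would lie
on different circles. Contract such a pair and continue. The edges $a$
and $b$ are never contracted, so Lemma~\ref{lm:contract} applies at
every step.
\end{proof}

\subsection{Handles on a seed}

Here are some diagrams of the seeds. In particular, no seed is empty.
$$
\begin{array}{|c|l|l|}
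\hline
\text{orders} & \text{faces} & \text{cyclic orders at the vertices}\\
\hline
(-1,-1,-1,-1) & aa,\ bb       & a,\ a,\ b,\ b\\
(2,-1,-1)     & aac,\ bbc     & acbc,\ a,\ b\\
(2,-1,-1)     & aa,\ xyxy     & xyxy,\ a,\ a\\
(2,2)         & acad,\ bcbd   & acbc,\ adbd\\
(2,2)         & abab,\ xyxy   & xyxy,\ abab\\
(5,-1)        & aac,\ xyxyc   & xyxycac,\ a\\
(8)           & ababc,\ xyxyc & xyxycababc\\
\hline
\end{array}
$$
Since the seeds are connected, vertices of equal order may be numbered
at will.

\begin{Proposition}
\label{prop:seeds}
Let $\B$ be a seed, let $P$ be a singularity of order $k$, and let
$0<s<N=k+4$.
\begin{enumerate}
\item[(a)] We have $\B\oplus_Ps=\B\oplus_P\gcd(s,3)$.

\item[(b)] Let $P'\neq P$ be a singularity of order $k'$, and let $\B'$
be the seed obtained by fusing $k$ and $k'$. If $3\nmid s$, then
$\B\oplus_Ps=\B'[N,k']$, where the fused singularity is broken up.
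\end{enumerate}
\end{Proposition}

\begin{proof}
(a) We have $N\in\{3,6,9,12\}$, and we may assume that $s$ is a proper
divisor of $N$. There is nothing to prove unless $k\in\{2,8\}$ and
$2\leq s\leq N/2$. Take from the table a diagram $G$ of $\B$ in which
the cyclic order at $P$ begins with $xyxy$. Let $W$ consist of the
$s-1\leq k$ consecutive half-edges starting at the second $x$, and
write $W=xW_1$. The cyclic order in $G^W$ begins with
$$
x\,y\,\alpha\,\beta\,x\,W_1\,\alpha\,\beta.
$$
The loops $x$ and $\alpha$ are interlaced, with indices $3$ and $s$. We
may contract them, since $a$ and $y$ are inner to the two faces. The
quotient has the orders of $\B$, so it is a diagram of $\B$. By
\eqref{eq:insert} and Lemma~\ref{lm:contract}(b),
$\B\oplus_Ps=\CC(G^W)=\B\oplus_P\gcd(N,3,s)$.

(b) By (a) we may take $s=2$. The table contains a diagram $G$ of $\B$
with an edge $e$ from $P$ to $P'$. Let $W$ be the end of $e$ at $P$.
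The boundary circle of $\{\alpha,\beta\}$ meets all the other legs in a
single corner. So all four sides of $\alpha$ and $\beta$ lie on the
arcs of this circle adjacent to $e$. In particular, if $e$ is inner to
a face of $G^W$, then so is $\alpha$. Thus $e$ can be contracted in
$G^W$. The quotient is a diagram of $\B'$, and
Lemma~\ref{lm:contract}(a) gives the result.
\end{proof}

\section{The minimal stratum}
\label{sec:minimal}

\begin{Theorem}
\label{theo:minimal}
The space $\PP(4g-4)$ is empty for $g=2$. It is non-empty and connected
for $g=3$ and for $g\geq5$. For $g=4$ it is the union of the components
$\PP(8)\oplus1$ and $\PP(8)\oplus3$.
\end{Theorem}

\begin{proof}
Surgeries never decrease the number of singularities. So, by
Theorem~\ref{theo:seeds}, the components of $\PP(4g-4)$ are exactly
those obtained from $\B=\PP(8)$ by bubbling $g-3$ handles. Together
with Proposition~\ref{prop:seeds}(a), this settles $g\leq4$.

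For $g=5$, any component is $\B\oplus s\oplus t$ with $s\in\{1,3\}$ and
$t\in\{1,2,4,8\}$. Since $s+t\leq12$ and $\gcd(t,3)=\gcd(s,16)=1$,
Lemma~\ref{lm:swap} and Proposition~\ref{prop:seeds}(a) give
$$
\B\oplus s\oplus t=\B\oplus t\oplus s=\B\oplus1\oplus1.
$$

Let $g\geq6$, assume that $\PP(4g-8)$ is connected, and let $\CC$ be a
component of $\PP(4g-12)$. Any component of $\PP(4g-4)$ is
$\PP(4g-8)\oplus t$ with $t\leq2g-2$. Since $1+t\leq4g-8$,
\[
\PP(4g-8)\oplus t=\CC\oplus1\oplus t=\CC\oplus t\oplus1
=\PP(4g-8)\oplus1.\qedhere
\]
\end{proof}

\section{Adjacency of the strata}
\label{sec:adjacency}

Call a handle \emph{symmetric} if its parameter is $N/2$, where $N$ is
the order that it creates. Call a component \emph{symmetric} if it is
obtained from $\PP(2,2)$ or $\PP(2,-1,-1)$ by bubbling symmetric
handles at the zeroes, and then breaking up some of the zeroes
(possibly none) into two zeroes of equal order. In genus $g\geq2$,
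symmetric components occur only in the families $\mathcal F_i$. Their
orders determine the seed and the surgeries up to renumbering, so each
stratum of these families has exactly one.

\begin{Theorem}
\label{theo:adja}
Let $\CC$ be a component of $\PP(\mu)$, where $g\geq2$ and no order is
zero. Up to renumbering, one of the following holds.
\begin{enumerate}
\item[(I)] $g\geq3$ and $\CC=\CC_0[\mu]$ for a component $\CC_0$ of
$\PP(4g-4)$.

\item[(II)] $\mu=(\nu,-1)$, and either $g=2$ and $\CC=\PP(5,-1)[\nu]$,
or $g=3$, $3\mid\gcd(\nu)$ and $\CC=(\PP(5,-1)\oplus3)[\nu]$. The
surgeries are made at the zero.

\item[(III)] $\CC$ is symmetric.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\B$ be the first seed in the list~\eqref{eq:seeds} from which
$\CC$ descends. If $\B=\PP(8)$, a presentation over $\B$ gives (I).
Otherwise $\B$ has at least two singularities, and
Proposition~\ref{prop:seeds}(b) shows:
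\begin{itemize}
\item[$(*)$] \emph{In every presentation of $\CC$ over $\B$, the first
handle at any singularity has a parameter divisible by $3$.}
\end{itemize}
In particular no handle is bubbled at a pole, where the parameter would
be $1$ or $2$. As $g>0$, this excludes $\B=\PP(-1,-1,-1,-1)$, so $\B$
has a zero. A pole can only be broken up into a list $(-1,\lambda)$
with $\lambda$ of sum zero. By Proposition~\ref{prop:local}(d) and (a),
we may break $\lambda$ off a zero instead. So we fix a presentation in
which no surgery is made at the poles of $\B$. We take the parameter of
each handle to be a divisor of the order that it creates.

\medskip\noindent\textbf{Case $\B=\PP(5,-1)$.}
If there is no handle, we have (II). Otherwise the first handle has
parameter $3$. A second handle would have parameter $1$, as $13$ is
prime. Then $\B\oplus3\oplus1=\B\oplus1\oplus3$ by Lemma~\ref{lm:swap},
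contrary to $(*)$. So $\CC=(\B\oplus3)[\nu]$. By
Proposition~\ref{prop:local}(b) and $(*)$ we have $\gcd(3,\nu)=3$,
which is (II).

\medskip\noindent\textbf{Case $\B=\PP(2,2)$ or $\B=\PP(2,-1,-1)$.}
We claim that every handle in every presentation of $\CC$ over $\B$ is
symmetric. If not, choose among all presentations a non-symmetric
handle creating the least possible order $N\in\{6,10,14,\dots\}$. Its
parameter $t$ divides $N$, so $t\leq N/3$. By $(*)$, $N\neq6$. The
previous handle at that zero is symmetric, with parameter $s=(N-4)/2$.
We have $t<s$: for $N=10$ because $t\leq2$, and for $N\geq14$ because
$N/3<(N-4)/2$. So $s+t\leq N-4$, and Lemma~\ref{lm:swap} exchanges the
two handles. This gives a non-symmetric handle creating the order
$N-4$, a contradiction.

It remains to see how the zeroes are broken up. Suppose that a zero
carries a handle, has final order $N$, and is broken up into $\nu$. By
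Proposition~\ref{prop:local}(b) and the claim, $N/2\geq3$ divides all
the entries of $\nu$. So $\nu=(N)$ or $\nu=(N/2,N/2)$.

Suppose that a zero carries no handle. Then $\B=\PP(2,2)$, since
$g\geq2$. If this zero is broken up into a list other than $(2)$ or
$(1,1)$, then the list contains $-1$, and $\CC$ descends from
$\PP(2,2)[3,-1]$. Apply Proposition~\ref{prop:seeds}(b) to a pole $P$
of $\PP(2,-1,-1)$, with each of the two choices of $P'$. We get
$$
\PP(2,2)[3,-1]=\PP(2,-1,-1)\oplus_P1=\PP(5,-1)[3,2].
$$
So $\CC$ descends from $\PP(5,-1)$, contrary to the choice of $\B$.
Thus (III) holds.
\end{proof}

\begin{Lemma}
\label{lm:hyp}
Components of type \textup{(I)} or \textup{(II)} are not hyperelliptic.
Consequently, for $g\geq2$, the symmetric components are exactly the
hyperelliptic ones.
\end{Lemma}

\begin{proof}
In a component of type (I) or (II), the pairs $(X,\sum k_ip_i)$
accumulate on a smooth curve with divisor $(4g-4)p$ or $(4g-3)p-r$,
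which belongs to $\PP(4g-4)$ or $\PP(4g-3,-1)$. If the component were
hyperelliptic, this curve would be hyperelliptic, and its divisor would
be invariant under the involution. So $p$ and $r$ would be Weierstrass
points, and $K\sim(2g-2)p$. In the first case the differential would be
a square. In the second case we would have $p\sim r$. Both are
impossible. By Theorem~\ref{theo:adja}, the hyperelliptic component of
a stratum of $\mathcal F_i$ is therefore its unique symmetric
component.
\end{proof}

\section{Proof of Theorem~\ref{main1} and Theorem~\ref{main2}}
\label{sec:proof}

By Theorem~\ref{theo:adja} and Lemma~\ref{lm:hyp}, the
non-hyperelliptic components in genus $g\geq2$ are exactly those of
types (I) and (II).

\begin{proof}[Proof of Theorem~\ref{main1}]
For $g\geq5$ there is no component of type (II). By
Theorem~\ref{theo:minimal}, each stratum $\Q(\mu)$ has exactly one of
type (I), namely $\PP(4g-4)[\mu]$.
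\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
\emph{Genus $0$.} Here $\PP(\mu)=\M_{0,n}$.

\emph{Genus $1$.} A holomorphic quadratic differential on a torus is a
square, so $\Q(\emptyset)$ is empty. Any other $\mu$ contains $-1$, so
$\PP(\mu)=\E_1(\mu)$ is connected or empty. If there is only one pole,
then $\mu=(1,-1)$, and the stratum is empty because a torus has no
function of degree one. If $\mu=(\nu,-1,-1)$, the stratum contains
$\PP(2,-1,-1)[\nu]$.

\emph{Genus $2$.} There is no component of type (I). A stratum has one
component of type (II) if it has a pole, and none otherwise. The
hyperelliptic components have orders $(2,2)$, $(2,1,1)$, $(1,1,1,1)$,
$(6,-1,-1)$ and $(3,3,-1,-1)$. This gives the statement.

\emph{Genera $3$ and $4$.} In genus $3$, each stratum has one component
of type (I). The three sporadic strata, and no others, also have one of
type (II). In genus $4$, the non-hyperelliptic components are
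$(\PP(8)\oplus s)[\mu]$ for $s=1,3$. By
Proposition~\ref{prop:local}(b) they coincide unless $3\mid\gcd(\mu)$,
that is, unless the stratum is sporadic.

It remains to show that each sporadic stratum has two distinct
non-hyperelliptic components. For $s=1,3$ put
$$
\CC_s=(\PP(8)\oplus s)[\mu]\quad\text{if }g=4,\qquad
\CC_s=(\PP(5,-1)\oplus s)[\nu]\quad\text{if }g=3,\ \mu=(\nu,-1).
$$
These components are not hyperelliptic, and each is invariant under
renumbering singularities of equal order. So it suffices to prove
$\CC_1\neq\CC_3$. For $\mu=(3,3,3,3)$ this follows from
Lemma~\ref{lm:3333}, since there are no other non-hyperelliptic
components. The other cases of genus $4$ follow by breaking up all the
zeroes into zeroes of order $3$.

In genus $3$, bubble a handle at the pole $P$. By
Proposition~\ref{prop:seeds}(b), $\PP(5,-1)\oplus_P1=\PP(8)[5,3]$. Then
Proposition~\ref{prop:local}(c) and (a) give
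$$
\CC_s\oplus_P1=(\PP(8)[5,3]\oplus s)[\nu]=(\PP(8)\oplus s)[\nu,3],
$$
where the middle handle is bubbled at the zero of order $5$. We have
just seen that the components on the right are different for $s=1$ and
$s=3$. Hence $\CC_1\neq\CC_3$.
\end{proof}

\appendix

\section{Connectedness of particular strata}

\begin{Lemma}
\label{lm:conn}
The five seeds are connected.
\end{Lemma}

\begin{proof}
We have $\PP(-1,-1,-1,-1)=\M_{0,4}$ and $\PP(2,-1,-1)=\E_1(2,-1,-1)$.

\emph{The seed $\PP(2,2)$.} In genus two, a divisor of $|2K|$ is a sum
of two fibres of the hyperelliptic map, and it comes from a square when
they are equal. So $\PP(2,2)$ is the space of curves with an ordered
pair of distinct Weierstrass points. This is an image of $\M_{0,6}$.

\emph{The seed $\PP(5,-1)$.} Write the curve as $y^2=F$, with $F$ a
binary sextic, and denote the hyperelliptic involution by a bar. The
condition $5p-r\sim2K$ means $5p+\bar r\sim3K$. The sections of $3K$
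are spanned by $y$ and the binary cubics. If $5p+\bar r$ were a sum of
fibres, we would have $p=\bar p=\bar r$, hence $r=p$. So it is the
divisor of $y-c$ for a cubic $c$. Taking norms gives
$$
F=c^2+\ell^5\ell'
$$
with linear forms $\ell,\ell'$. Conversely, suppose that this sextic
has no multiple root. Then $c$ and $\ell$ have no common root, so the
divisor of $y-c$ is $5p+\bar r$ with $\bar r\neq\bar p$. Thus
$\PP(5,-1)$ is the image of a Zariski open set in the vector space of
triples $(c,\ell,\ell')$.

\emph{The seed $\PP(8)$.} This space is smooth of dimension $4$.
Suppose that $(X,p)\in\PP(8)$ is hyperelliptic, with equation $y^2=F$.
The sections of $2K$ are spanned by $y$ and the binary quartics. Since
$4p\not\sim K$, the divisor $8p$ is not a sum of fibres. As above we
get $F=c^2+\ell^8$, where $c$ and $\ell$ have no common root. In
suitable coordinates the equation is $y^2=(x^4+c_2x^2+c_1x+c_0)^2+1$,
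with $p$ over $x=\infty$. These curves depend on three parameters, so
the non-hyperelliptic curves are dense in $\PP(8)$.

On a smooth plane quartic, $8p\sim2K$ means that a conic cuts out $8p$,
and this conic is unique. If it is singular, each of its lines cuts out
$4p$, so $4p\sim K$. Conversely, if $4p\sim K$, it is a double line. So
the points of $\PP(8)$ are those for which the conic is smooth. All
pointed smooth conics $(\Gamma,p)$ are projectively equivalent. Fix
one. The quartic forms which vanish on $\Gamma$ to order at least $8$
at $p$ form a vector space, and the smooth ones form a Zariski open
subset. Its image is connected and dense in $\PP(8)$.
\end{proof}

\section{Non-connectedness of a sporadic stratum}
\label{app:sporadic}

\begin{Lemma}[Chen--M\"oller]
\label{lm:3333}
At least two components of $\PP(3,3,3,3)$ contain non-hyperelliptic
curves.
\end{Lemma}

\begin{proof}
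Fix a smooth quadric $S\subset\mathbb P^3$, with hyperplane class $L$.
Let $E\in|2L|$ be a smooth curve. It has genus one and degree four. Let
$D$ be a sum of four distinct points of $E$ with $3D\sim3L|_E$.

The restriction $H^0(S,3L)\to H^0(E,3L|_E)$ is onto, with kernel of
dimension $4$. So the curves of $|3L|$ which cut out $3D$ on $E$,
together with those containing $E$, form a linear system of dimension
$4$. Its base points are the points of $D$. At these points the union
of $E$ and a general plane section is smooth. By Bertini's theorem, a
general member $X$ is smooth. It is a canonical curve of genus four on
which $E$ cuts out $3D$. Hence $(X,D)\in\PP(3,3,3,3)$.

We have $h^0(K_X-D)>0$ if and only if $D$ lies in a plane, that is, if
and only if $D\sim L|_E$. Taking $D-L|_E$ of order three gives a
non-hyperelliptic point with $h^0(K_X-D)=0$.

The triples $(E,D,X)$ with $D\sim L|_E$ depend on $8+3+4=15$
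parameters. The abstract pair $(X,D)$ determines the triple up to an
automorphism of $S$, because $S$ is the only quadric containing the
canonical curve and $H^0(S,2L)\to H^0(X,2K_X)$ is injective. So these
triples give a family of dimension at least $15-6=9$ in
$\PP(3,3,3,3)$, which is smooth of dimension $9$. The Zariski closed
condition $h^0(K_X-D)>0$ therefore holds on a whole component meeting
this family. The point found above lies in another component.
\end{proof}

\end{document}
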